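\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\arsinh}{arsinh}
\newcommand{\eps}{\varepsilon}
\newcommand{\vr}{\varrho}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\fD}{\mathfrak D}

\begin{document}

\title[Signed partition numbers of odd integers]{The M\"obius- and Liouville-signed partition numbers of odd integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p(n,f)$ be the coefficient of $z^n$ in $\prod_{m\ge1}(1-f(m)z^m)^{-1}$. Daniels proved that $\log p(n,\mu)\sim\sqrt n$ and $\log p(n,\lambda)\sim\sqrt{\zeta(2)n}$ along even $n$. For odd $n$ the two main terms of his formula have opposite signs. We show unconditionally that both relations hold for $|p(n,f)|$ at all integers up to $N$ with $o((\log N)^2)$ exceptions, and with the optimal exponent in the error term. We also bound the number of sign changes of $p(n,\mu)$ from above and below. These asymptotic relations persist if $o(\sqrt x)$ of the values of $\mu$ up to $x$ are altered. In that generality the exceptions cannot be removed, since some such alteration $f$ has $p(n,f)=0$ infinitely often.
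\end{abstract}
\maketitle

\section{Introduction}

Given $f:\mathbb N\to\{0,\pm1\}$, attach to each partition $n=x_1+\dots+x_k$ the weight $f(x_1)\cdots f(x_k)$, and let $p(n,f)$ be the sum of the weights. These are the \emph{signed partition numbers} of Daniels \cite{D1}. We are concerned with the M\"obius function $\mu$ and the Liouville function $\lambda$, and we put
\[
c=1\quad\text{for }\mu,\qquad c=\sqrt{\zeta(2)}\quad\text{for }\lambda .
\]
For these two functions, \cite[Thm.~1.1]{D1} states that
\begin{equation}\label{eq:Dan}
p(n,f)\ll e^{(1+\eps)c\sqrt n}\quad\text{for all }n,\qquad \log p(n,f)\sim c\sqrt n\quad\text{for even }n.
\end{equation}
Our main theorem extends the second relation to odd $n$, apart from a very thin set. Let $\Theta$ be the supremum of the real parts of the zeros of $\zeta(s)$, so that the Riemann Hypothesis (RH) is the statement $\Theta=\frac12$.

\begin{theorem}\label{thm:main}
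Let $f=\mu$ or $f=\lambda$. There is a set $\cE$ of odd integers $n\ge3$ with
\[
\sum_{n\in\cE}\frac1{(\log n)^2}<\infty
\]
such that, as $n\to\infty$ outside $\cE$,
\begin{equation}\label{eq:main}
\log|p(n,f)|\sim c\sqrt n\qquad\text{and}\qquad \log|p(n,f)|=c\sqrt n+O(n^{\Theta/2+\eps}).
\end{equation}
The corresponding upper bounds hold for all $n$. The number $E(N)$ of elements of $\cE$ up to $N$ is $o((\log N)^2)$, and on RH it is $O(\log N(\log\log N)^2)$. The exponent $\Theta/2$ is optimal: if $\zeta(\beta+i\gamma)=0$ and $\beta\ge\frac12$, then
\begin{equation}\label{eq:omega}
\limsup_{n\to\infty,\ 2\mid n}\ \frac{\log p(n,f)-c\sqrt n}{n^{\beta/2}}>0 .
\end{equation}
\end{theorem}

In particular, the $\eps$ in \eqref{eq:Dan} cannot be deleted, and RH is equivalent to the bound $p(n,\mu)\ll\exp(\sqrt n+n^{1/4+\eps})$. The recent preprint \cite{OA} proves that $\Theta\le\frac78$, which makes the error in \eqref{eq:main} $O(n^{7/16+\eps})$. None of our proofs depends on \cite{OA}.

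For $|z|<1$ and $\Re\tau>0$ let
\[
\Psi(z)=\sum_{k,m\ge1}\frac{f(m)^k}{k}z^{mk},\qquad \Phi(z)=e^{\Psi(z)}=\sum_{n\ge0}p(n,f)z^n,\qquad \psi_\pm(\tau)=\Psi(\pm e^{-\tau}).
\]
For large $x$ the saddle-point equations $-\psi_\pm'(\tau)=x$ have unique small solutions $\tau_\pm>0$. With
\[
\cT_\pm(x)=\frac{\exp(\psi_\pm(\tau_\pm)+x\tau_\pm)}{\sqrt{2\pi\psi_\pm''(\tau_\pm)}},
\]
the formula of \cite[Thms.~1.3 and 1.5]{D1} reads
\[
p(n,f)=\cT_+(n)\big[1+O(n^{-1/5})\big]+(-1)^n\cT_-(n)\big[1+O(n^{-1/5})\big].
\]
For odd $n$ it gives no lower bound when the two terms are close. We replace them by the holomorphic functions
\begin{equation}\label{eq:P}
P_\pm(x)=\frac1{2\pi i}\int_{\tau_x(1-i)}^{\tau_x(1+i)}\exp(\psi_\pm(\tau)+x\tau)\,d\tau,\qquad \tau_x=\frac{c}{2\sqrt x}.
\end{equation}

\begin{theorem}\label{thm:asymp}
Let $f=\mu$ or $f=\lambda$. There is $\delta>0$ such that the following hold.
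\begin{enumerate}
\item[(i)] For all $n$, $p(n,f)=P_+(n)+(-1)^nP_-(n)+O(e^{(c-\delta)\sqrt n})$.
\item[(ii)] As $x\to\infty$, $P_\pm(x)=\cT_\pm(x)\big[1-(3+o(1))/(8c\sqrt x)\big]$.
\item[(iii)] For large $n\notin\cE$, $p(n,f)=\big(P_+(n)+(-1)^nP_-(n)\big)\big[1+O(e^{-\delta\sqrt n})\big]$.
\item[(iv)] On a set of integers of density one, $|\log(P_+(n)/P_-(n))|=n^{\Theta/2+o(1)}$. On this set $p(n,f)$ is therefore asymptotic to whichever of $\cT_+(n)$ and $(-1)^n\cT_-(n)$ is larger in modulus.
\end{enumerate}
\end{theorem}

Thus the exponent $1/5$ above may be replaced by $1/2$, and by nothing larger.

Let $V(N)$ be the number of sign changes of $p(n,f)$ as $n$ runs over the odd integers up to $N$, zero terms being ignored. Let $\gamma_\Theta$ be the least $\gamma>0$ with $\zeta(\Theta+i\gamma)=0$, and put $\gamma_\Theta=\infty$ if there is none. Then $\gamma_\Theta\ge\gamma_1=14.13\ldots$, the ordinate of the first zero.

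\begin{theorem}\label{thm:signs}
For $f=\mu$ and $f=\lambda$ one has $V(N)\le 2E(N)+O(1)=o((\log N)^2)$. If $f=\mu$, or if $f=\lambda$ and RH is false, then
\[
\liminf_{N\to\infty}\frac{V(N)}{\log N}\ge\frac{\gamma_\Theta}{2\pi}.
\]
\end{theorem}

So a bound $V(N)\ll\log N$ for $\mu$ would imply that the supremum $\Theta$ is attained.

One would like \eqref{eq:main} to hold for \emph{every} large $n$, and we do not prove this for $\mu$ or $\lambda$. The question is whether a zero of $P_+-P_-$ can lie extremely close to an odd integer. Our last theorem shows that it cannot be settled by estimates which are insensitive to sparse changes in $\mu$. Call $f:\mathbb N\to\{0,\pm1\}$ \emph{admissible} if, for some $f_0\in\{\mu,\lambda\}$,
\[
N_f(x):=\#\{m\le x: f(m)\ne f_0(m)\}=o(\sqrt x),
\]
and in that case let $c$ be the constant belonging to $f_0$.

\begin{theorem}\label{thm:vanish}
Theorems \ref{thm:main} and \ref{thm:asymp} hold for every admissible $f$. There is an admissible $f$, with $f_0=\mu$, such that $p(n,f)=0$ for infinitely many $n$.
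\end{theorem}

We now describe the earlier work. The closest is Daniels's sequel \cite{D2}, which compares $\cT_+$ with $\cT_-$. Assuming $\Theta<1$ (a hypothesis now supplied by \cite{OA}), it gives power-saving estimates for their logarithms. It also shows that for $f=\mu$ each term dominates on arbitrarily long strings of consecutive integers. The same is shown for $\lambda$ if $\frac12<\Theta<1$, or if RH holds and some zero is multiple. Under RH, simplicity of the zeros and a bound for $1/\zeta'(\vr)$, it proves that $(-1)^np(n,\lambda)=e^{(c+o(1))\sqrt n}$ for all large $n$. Outside this last conditional case, the theorems of \cite{D2} do not bound the number of odd $n$ at which the two terms cancel. A different M\"obius weighting of partitions is studied in \cite{BRZ}.

We take from \cite{D1,D2} the splitting of $\Psi$ by the parity of $k$, its Mellin transform, and the comparison of the two saddle points. Section \ref{sec:local} uses Pintz's device \cite{P1,P2} of cancelling all poles of $1/\zeta(s)$ but one. The lower bound in Theorem \ref{thm:signs} follows the smoothing method of Kaczorowski and Pintz \cite{KP}.

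\section{Notation and structure}

Unless otherwise stated $f$ is admissible, $p(n)=p(n,f)$, and implied constants may depend on $f$ and $\eps$. The letters $\delta$ and $C$ denote small and large positive constants, not always the same. We write $s=\sigma+it$, and $\vr=\beta+i\gamma$ for nontrivial zeros of $\zeta$, counted with multiplicity. Put
\[
A=c^2/4,\qquad R_\pm(\tau)=\psi_\pm(\tau)-A/\tau,\qquad H(\tau)=\tfrac12(\psi_+(\tau)-\psi_-(\tau)).
\]

By \cite[Thms.~9.2 and 9.6(B)]{T}, for $-1\le\sigma\le2$ and $|t|\ge2$ one has
\begin{equation}\label{eq:logzeta}
\log|\zeta(s)|=\sum_{|\gamma-t|\le1}\log|s-\vr|+O(\log|t|),
\end{equation}
and the sum has $O(\log|t|)$ terms. Hence, if $\frac14\le\sigma\le2$ and $s$ is at distance at least $r$ from every zero, where $0<r\le\frac12$, then
\begin{equation}\label{eq:invzeta}
|\zeta(s)|^{-1}\le\exp\big(C\log(|t|+2)\log(1/r)\big).
\end{equation}
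We also use the two-constants theorem \cite[Thm.~4.3.7]{R}. Suppose $g$ is holomorphic with $|g|\le1$ in a disc or strip, and $|g|\le e^{-K}$ on a segment $I$ inside it. Then $|g(w)|\le e^{-K\omega(w)}$, where $\omega$ is the harmonic measure of $I$ in the slit domain.

\subsection*{Structure}
Sections \ref{sec:gen} and \ref{sec:princ} express $p(n)$ through $P_\pm$ and relate $D=\log(P_+/P_-)$ to $H$. Section \ref{sec:local} contains the main estimate: on every short logarithmic interval, $H$ is somewhere nearly as large as its maximum on a surrounding disc. In Section \ref{sec:proof} this bounds the number of zeros of $D$, and $\cE$ is the set of odd integers near those zeros. Section \ref{sec:osc} treats oscillation, and Section \ref{sec:vanish} constructs the example in Theorem \ref{thm:vanish}.

\section{The generating function}\label{sec:gen}

For $|z|=e^{-1/X}$, partial summation gives
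\begin{equation}\label{eq:pert}
|\Psi(z,f)-\Psi(z,f_0)|\le2\sum_{f(m)\ne f_0(m)}\log\frac1{1-e^{-m/X}}=2\int_0^\infty\frac{N_f(Xv)}{e^v-1}\,dv .
\end{equation}
This is $O(\sqrt X)$ for all $X>0$, and $o(\sqrt X)$ as $X\to\infty$.

Write $\fD[g]=\sum g(m)m^{-s}$. Separating even and odd $k$ as in \cite[\S6]{D1}, we have
\[
\Psi(\pm e^{-\tau},f_0)=\frac1{2\pi i}\int_{(2)}\cM_\pm(s)\tau^{-s}\,ds,
\]
where
\[
\cM_\pm(s)=\Gamma(s)\zeta(s+1)\big\{2^{-s-1}\fD[f_0^2]+(1-2^{-s-1})\fD[(\pm1)^mf_0(m)]\big\}.
\]
The Dirichlet series are
\begin{align*}
\fD[\mu^2]&=\frac{\zeta(s)}{\zeta(2s)},&\fD[\mu]&=\frac1{\zeta(s)},&\fD[(-1)^m\mu(m)]&=-\frac{1+2^{-s}}{(1-2^{-s})\zeta(s)},\\
\fD[\lambda^2]&=\zeta(s),&\fD[\lambda]&=\frac{\zeta(2s)}{\zeta(s)},&\fD[(-1)^m\lambda(m)]&=-(1+2^{1-s})\frac{\zeta(2s)}{\zeta(s)}.
\end{align*}
Thus for $f=f_0$ the Mellin transform of $H$ is $F(s)=\Gamma(s)B(s)/\zeta(s)$, where
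\[
B(s)=(1-2^{-s-1})\zeta(s+1)\times\begin{cases}(1-2^{-s})^{-1}&(f_0=\mu),\\ (1+2^{-s})\zeta(2s)&(f_0=\lambda).\end{cases}
\]
Every zero $\vr$ with $\beta\ge\frac12$ is a pole of both $F$ and $\cM_-$.

\begin{lemma}\label{lem:sector}
Fix $\theta<\pi/2$. As $\tau\to0$ with $|\arg\tau|\le\theta$, one has $R_\pm(\tau)=o(|\tau|^{-1})$ and $R_\pm(\tau)\ll|\tau|^{-\Theta-\eps}$.
\end{lemma}

\begin{proof}
By \eqref{eq:pert} we may take $f=f_0$. The residue of $\cM_\pm$ at $s=1$ is $A$, and $A\Gamma(s-1)$ is the Mellin transform of $Ae^{-\tau}/\tau=A/\tau+O(1)$. The difference $\cM_\pm(s)-A\Gamma(s-1)$ is holomorphic for $\sigma\ge1$. Since $1/\zeta(s)\ll\log^7(|t|+2)$ there \cite[\S3.6]{T}, we may move its integral to $\sigma=1$. The Riemann--Lebesgue lemma then gives the first claim. The convergence is uniform because the integrands form a compact family in $L^1$ as $\arg\tau$ varies. If $\Theta<1$, the second claim follows on moving to $\sigma=\Theta+\eps$ and using \eqref{eq:invzeta}. If $\Theta=1$, it follows from the first.
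\end{proof}

\begin{lemma}\label{lem:minor}
If $X$ is large and $z=e^{-(1+iy)/X}$ with $1\le|y|\le\pi X/2$, then $\Re\Psi(\pm z)\le(A-\delta)X$.
\end{lemma}

\begin{proof}
Again take $f=f_0$. For $|y|\le4$ use Lemma \ref{lem:sector}, and suppose now that $|y|\ge4$.

By the theorems of Davenport \cite{Da} and Bateman and Chowla \cite{BC}, one has $\sum_{m\le x}f(m)e^{im\alpha}=o(x)$ uniformly in $\alpha$. So for each odd $k$ the sum $\sum_mf(m)(\pm z)^{mk}$ is $o(X)$ uniformly in $\arg z$, and its modulus is always at most $X/k$. The odd $k$ therefore contribute $o(X)$ to $\Psi$.

The contribution $\Psi_0$ of the even $k$ is an even function with nonnegative coefficients, and $\Psi_0(|z|)=AX+o(X)$. Put $r=e^{-2/X}$ and $\theta=2|y|/X\in[8/X,\pi]$. Keeping only $k=2$, we get
\[
2\big(\Psi_0(|z|)-\Re\Psi_0(z)\big)\ge\sum_m\mu^2(m)r^m(1-\cos m\theta)\ge\sum_m(2\mu^2(m)-1)r^m-\sum_mr^m\cos m\theta .
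\]
The first sum on the right is $(6/\pi^2-\frac12+o(1))X>X/10$. The second decreases in $\theta$ on $[0,\pi]$, so it is at most $X/34+O(1)$.
\end{proof}

\section{The principal arcs}\label{sec:princ}

Apply Cauchy's formula for $p(n)$ on the circle $|z|=e^{-1/X}$, where $X=1/\tau_n$. The arcs $z=\pm e^{-(1+iy)/X}$ with $|y|\le1$ contribute exactly $P_+(n)$ and $(-1)^nP_-(n)$. Since $AX+n/X=c\sqrt n$, Lemma \ref{lem:minor} bounds the rest by $\exp(c\sqrt n-\delta X)$. This proves Theorem \ref{thm:asymp}(i).

For $-1\le b\le1$ put $\psi_b=\frac12(\psi_++\psi_-)+bH$, and define $P_b(x)$ by \eqref{eq:P} with $\psi_b$ in place of $\psi_\pm$. Let $|x|$ be large with $|\arg x|\le\pi/4$. Write
\[
\Lambda=\tfrac12c\sqrt x,\qquad \varphi(w)=\Lambda^{-1}\big(\psi_b(\tau_xw)+x\tau_xw\big).
\]
By Lemma \ref{lem:sector} and Cauchy's estimates, $\varphi(w)\to w+1/w$ together with all derivatives as $|x|\to\infty$. The convergence is uniform in $b$ and $\arg x$, on compact subsets of $\{w\ne0:|\arg w|\le\pi/3\}$. So $\varphi'$ has a unique zero $w_b$ near $1$, and $w_b=1+o(1)$.

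\begin{lemma}\label{lem:saddle}
Uniformly in $b$ and $\arg x$,
\begin{gather}
P_b(x)=\frac{\tau_xe^{\Lambda\varphi(w_b)}}{\sqrt{2\pi\Lambda\varphi''(w_b)}}\Big[1-\frac{3+o(1)}{16\Lambda}\Big],\label{eq:saddle}\\
\frac{\partial_bP_b(x)}{P_b(x)}\ll1+\max_{|w-1|\le1/4}|H(\tau_xw)|.\label{eq:db}
\end{gather}
\end{lemma}

\begin{proof}
We have $P_b(x)=\frac{\tau_x}{2\pi i}\int_{1-i}^{1+i}e^{\Lambda\varphi(w)}dw$. Move the path to the segment $w_b+iy$, $|y|\le1$, joined to $1\pm i$ by two segments of length $o(1)$. Taylor's formula with integral remainder gives
\[
\varphi(w_b+iy)-\varphi(w_b)=-y^2\big((1+iy)^{-1}+o(1)\big).
\]
Since $|\arg\Lambda|\le\pi/8$, we have $\Re(\Lambda/(1+iy))\ge0.27|\Lambda|$. Relative to its value at $w_b$, the integrand is therefore at most $e^{-|\Lambda|y^2/4}$ in modulus on the main segment, and at most $e^{-|\Lambda|/5}$ on the other two. Laplace's method gives the leading factor in \eqref{eq:saddle}, multiplied by
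\[
1+\frac1\Lambda\Big(\frac{\varphi''''}{8(\varphi'')^2}-\frac{5(\varphi''')^2}{24(\varphi'')^3}\Big)(w_b)+O(|\Lambda|^{-3/2}).
\]
The second, third and fourth derivatives tend to $2$, $-6$ and $24$, and \eqref{eq:saddle} follows.

Differentiating in $b$ inserts the factor $H(\tau_xw)$ into the integral. The part with $|y|\le\frac15$ is $\ll|P_b(x)|\max_{|w-1|\le1/4}|H(\tau_xw)|$. On the rest of the path $H\ll|\Lambda|$, and the contribution is exponentially small compared with $|P_b(x)|$.
\end{proof}

For real $x$ the leading factor in \eqref{eq:saddle} is $\cT_\pm(x)$ when $b=\pm1$. This proves Theorem \ref{thm:asymp}(ii).

By \eqref{eq:saddle}, in a region $|x|>x_0$, $|\arg x|<\pi/4$ the functions $P_\pm$ have holomorphic logarithms which are real on the real axis and asymptotic to $c\sqrt x$. By Cauchy's estimates,
\begin{equation}\label{eq:logder}
(\log P_\pm)'(x)\sim c/(2\sqrt x)\qquad(x\to+\infty).
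\end{equation}
In this region we define
\[
D(x)=\log P_+(x)-\log P_-(x)=\int_{-1}^1\frac{\partial_bP_b(x)}{P_b(x)}\,db .
\]

Since $\psi_\pm''(\tau)\sim2A\tau^{-3}$, the functions $\psi_\pm$ are strictly convex on some fixed interval $(0,\tau^*]$. So for real $x$, \eqref{eq:saddle} gives
\begin{equation}\label{eq:legendre}
\log P_\pm(x)=\min_{0<\tau\le\tau^*}\big(\psi_\pm(\tau)+x\tau\big)+\log\frac{\tau_x}{\sqrt{4\pi\Lambda}}+o(1).
\end{equation}
We have $A/\tau+x\tau\ge c\sqrt x$, with equality at $\tau_x$. Hence the minimum lies between $c\sqrt x+R_\pm(\tau_\pm)$ and $c\sqrt x+R_\pm(\tau_x)$, and
\begin{equation}\label{eq:Psize}
\log P_\pm(x)=c\sqrt x+O(x^{\Theta/2+\eps}).
\end{equation}

\begin{lemma}\label{lem:sandwich}
For small $\tau>0$ let $x_\pm=-\psi_\pm'(\tau)$, so that $x_\pm\sim A\tau^{-2}$. As $\tau\to0$,
\begin{gather}
D(x_-)-o(1)\le2H(\tau)\le D(x_+)+o(1),\label{eq:sandwich}\\
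\log P_-(x_-)\ge c\sqrt{x_-}+R_-(\tau)-O(\log x_-).\label{eq:Plower}
\end{gather}
\end{lemma}

\begin{proof}
At $x=x_+$ the minimum in \eqref{eq:legendre} equals $\psi_+(\tau)+x_+\tau$ for $P_+$, and is at most $\psi_-(\tau)+x_+\tau$ for $P_-$. Subtracting gives the second inequality in \eqref{eq:sandwich}, and the first is symmetric. The bound \eqref{eq:Plower} is the lower bound for the minimum noted above.
\end{proof}

\section{The local size of $H$}\label{sec:local}

For $|\Im w|<\pi/2$ put $G(w)=H(e^{-w})$, and let
\[
G_0(w)=\frac1{2\pi i}\int_{(2)}F(s)e^{sw}\,ds
\]
be the same function for $f_0$. By \eqref{eq:pert},
\begin{equation}\label{eq:GG0}
G(w)-G_0(w)\ll e^{\Re w/2}\quad(|\Im w|\le\pi/3),\qquad G(u)-G_0(u)=o(e^{u/2})\quad(u\to+\infty).
\end{equation}

\begin{proposition}\label{prop:local}
There are functions $M(u)$ and $\nu(u)\ge1$, defined for large real $u$, such that
\[
\max_{|w-u|\le1}|G(w)|\le e^{M(u)},\qquad \max_{v\in\mathbb R,\ |v-u|\le1/100}|G(v)|\ge e^{M(u)-\nu(u)},
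\]
and
\[
M(u)\sim\Theta u,\qquad \nu(u)=o(u),\qquad \sum_{j\ge j_0}\frac{\nu(j/100)}{j^2}<\infty .
\]
On RH one may take $\nu(u)=C(\log u)^2$.
\end{proposition}

\begin{proof}[Proof when $\Theta>\frac12$]
Fix $\frac12<\sigma_0<\sigma_1<\Theta$, and note that $|B(s)|\asymp1$ for $\sigma_1\le\sigma\le2$. The function
\[
\eta(u)=\max_\vr\,(\beta-|\gamma|/u)
\]
is nondecreasing and tends to $\Theta$.

For the upper bound, move the integral for $G_0$ to the curve
\[
\sigma=\min\{2,\ \eta(2u)+(1+|t|/2)/u\}.
\]
All zeros lie to its left, at distance at least $1/(2u)$, and the curve has $\sigma=2$ for $|t|\ge3u$. By \eqref{eq:invzeta}, $1/\zeta(s)\ll\exp(C\log^2u)$ on it. If $|w-u|\le1$, then on the curve
\[
\Gamma(s)e^{sw}\ll(1+|t|)^{3/2}\exp\big(u\eta(2u)+\tfrac32|t|-\tfrac\pi2|t|\big).
\]
In view of \eqref{eq:GG0}, we may take $M(u)=u\eta(2u)+C\log^2u$.

For the lower bound choose a zero $\vr_0$ with $\beta_0-2|\gamma_0|/u=\eta(u/2)$. For large $u$ we have $\beta_0\ge\sigma_1+\delta$ and $|\gamma_0|\le u/4$. Define a polynomial $Q$ by
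\[
(s-\vr_0)Q(s)=\prod_{\beta>\sigma_0,\ |\gamma|\le2u+1}(s-\vr).
\]
Carlson's theorem \cite[Thm.~9.17]{T} says that $O(T^{4\sigma_0(1-\sigma_0)+\eps})$ zeros have $\beta>\sigma_0$ and $|\gamma|\le T$. So the degree $d$ of $Q$ satisfies $(d+1)\log u\ll u^{1-\delta}$.

The function $q(s)=(s-\vr_0)Q(s)/\zeta(s)$ is holomorphic on the rectangle $\sigma_1\le\sigma\le2$, $|t|\le2u$. When $|t|\ge2$ we claim that
\begin{equation}\label{eq:q}
\log|q(s)|=O(u^{1-\delta}).
\end{equation}
Indeed, the terms of \eqref{eq:logzeta} with $\beta>\sigma_0$ cancel against factors of the product. The other terms of \eqref{eq:logzeta} are each $O(1)$, and the remaining factors have modulus between $1$ and $5u$. For $|t|\le2$ the upper bound in \eqref{eq:q} is clear.

Now
\[
Q\Big(\frac d{du}\Big)G_0(u)=\frac1{2\pi i}\int_{(2)}\Gamma(s)B(s)q(s)\frac{e^{su}}{s-\vr_0}\,ds,
\]
where the coefficients of $Q$ are held fixed. Move the part with $|t|\le2u$ to $\sigma=\sigma_1$. The horizontal sides contribute $O(1)$ by \eqref{eq:q} and Stirling's formula. So do the tails, on which $|Q(s)|\le(3|t|)^d\le e^{|t|/100}$. The left side contributes at most $\exp(\sigma_1u+O(u^{1-\delta}))$. The only pole crossed is $\vr_0$, and its residue has modulus at least
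\[
\exp\big(\beta_0u-\tfrac\pi2|\gamma_0|-O(u^{1-\delta})\big)\ge\exp\big(u\eta(u/2)-O(u^{1-\delta})\big),
\]
which dominates. On the other hand, Cauchy's estimates give
\[
|Q(d/du)G_0(u)|\le(3u+2d)^d\max_{|w-u|\le1/2}|G_0(w)|.
\]
With \eqref{eq:GG0} it follows that
\[
\max_{|w-u|\le1/2}|G(w)|\ge\exp\big(u\eta(u/2)-O(u^{1-\delta})\big).
\]

The harmonic measure of $[u-\frac1{100},u+\frac1{100}]$ in the slit disc $|w-u|<1$ is $\gg1$ for $|w-u|\le\frac12$. The two-constants theorem, applied to $Ge^{-M(u)}$, therefore gives the required lower bound with
\[
\nu(u)=Cu\big(\eta(2u)-\eta(u/2)\big)+Cu^{1-\delta}=o(u).
\]
The $j$ with $2^k\le j/100<2^{k+1}$ contribute $O(\eta(2^{k+2})-\eta(2^{k-1})+2^{-\delta k})$ to the series. This is summable over $k$, because $\eta$ is monotone and bounded.
\end{proof}

\begin{proof}[Proof when $\Theta=\frac12$]
Put $g(w)=G(w)e^{-w/2}$. Let $|\Im w|\le\pi/3$ and $U=|\Re w|+20$, and move the integral for $G_0$ to $\sigma=\frac12+1/U$. On this line $B(s)\ll U$, so \eqref{eq:invzeta} and \eqref{eq:GG0} give
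\[
g(w)\ll U\int_{-\infty}^\infty(|t|+2)^{C\log U}e^{-\pi|t|/6}\,dt\ll\exp(C\log U\log\log U).
\]
Let $\ell=(\log u)^{8/7}$. For large $u$ we deduce that
\begin{equation}\label{eq:strip}
|g(u+w)|\le e^\ell|\cosh w|\qquad(|\Im w|\le\pi/3),
\end{equation}
and we may take $M(u)=u/2+\ell+1$.

Let $\xi(s)=\frac12s(s-1)\pi^{-s/2}\Gamma(s/2)\zeta(s)$ and $\vr_1=\frac12+i\gamma_1$, and put
\[
\Xi(s)=\frac{(s-\frac12)\xi(s)}{s-\vr_1},\qquad \kappa(v)=\frac1{2\pi i}\int_{(1/2)}\Xi(s)e^{(s-1/2)v}\,ds\quad(v\in\mathbb R).
\]
The function $\Xi$ is entire. Move the line to $\sigma=\frac12-Y\sgn v$, where $Y=2e^{2|v|}$. By $\xi(s)=\xi(1-s)$ and Stirling's formula,
\[
\kappa(v)\ll Y^{C}\pi^{-Y/2}\Gamma(Y/2)e^{-Y|v|}\ll Y^{C}(\pi e)^{-Y/2}\ll\exp(-e^{2|v|}).
\]
Fourier inversion gives $\int\kappa(v)e^{-(s-1/2)v}dv=\Xi(s)$ for all $s$. Hence
\[
\int_{-\infty}^\infty\kappa(v)G_0(u-v)e^{-(u-v)/2}\,dv=\frac1{2\pi i}\int_{(2)}\Xi(s)F(s)e^{(s-1/2)u}\,ds=c_0e^{i\gamma_1u}+O(e^{-u/4})
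\]
with $c_0\neq0$, since the only singularity of $\Xi F$ in $\sigma>0$ is a simple pole at $\vr_1$. By \eqref{eq:GG0} and dominated convergence, replacing $G_0$ by $G$ changes the left side by $o(1)$. Therefore
\begin{equation}\label{eq:mass}
\int_{-\infty}^\infty|g(u+v)|\exp(-e^{2|v|})\,dv\gg1 .
\end{equation}

Let $I=[-\frac1{100},\frac1{100}]$, and define $K\ge0$ by $\max_{v\in I}|g(u+v)/\cosh v|=e^{\ell-K}$. The harmonic measure $\omega$ of $I$ in the slit strip $|\Im w|<\pi/3$ is $\gg1$ for $|w|\le\frac12$. By the maximum principle, outside that disc it exceeds a constant multiple of the Green function $-\log|\tanh(3w/4)|$. So $\omega(v)\gg e^{-3|v|/2}$ for real $v$. By \eqref{eq:strip}, \eqref{eq:mass} and the two-constants theorem,
\[
1\ll e^\ell\int_{-\infty}^\infty\exp\big(|v|-\delta Ke^{-3|v|/2}-e^{2|v|}\big)\,dv\ll\exp(\ell-\delta K^{4/7}).
\]
For the last step, split the integral at $e^{2|v|}=K^{4/7}$. Thus $K\ll\ell^{7/4}=(\log u)^2$, as required.
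\end{proof}

\section{The exceptional set}\label{sec:proof}

We now complete the proofs of Theorems \ref{thm:main} and \ref{thm:asymp}, apart from \eqref{eq:omega}. Let $\cE'$ be the set of integers $n>2x_0$ at distance at most $1$ from a real or complex zero of $D$, and let $\cE$ consist of its odd elements.

Put $\Delta(w)=D(Ae^{2w})$ for $|\Im w|<\pi/8$ and large $\Re w$. If $x=Ae^{2w}$, then $\tau_x=e^{-w}$. Let $u=j/100$ be large, and write $M=M(u)$ and $\nu=\nu(u)$. By \eqref{eq:db} and Proposition \ref{prop:local},
\[
\Delta(w)\ll e^M\qquad(|w-u|\le\tfrac13).
\]
By \eqref{eq:sandwich} and the same proposition, there is a real $v$ with $|v-u|\le\frac1{50}$ and $|\Delta(v)|\ge e^{M-\nu}$. Let $w_1,\dots,w_J$ be the zeros of $\Delta$ in $|w-v|\le\frac15$. Jensen's formula on $|w-v|\le\frac3{10}$ gives $J\ll\nu$.

The function $h(w)=\Delta(w)/\prod_i(w-w_i)$ satisfies $|h(v)|\ge e^{M-\nu}$. By the maximum principle it is at most $e^{M'}:=C10^Je^M$ in modulus on $|w-v|\le\frac3{10}$. Harnack's inequality, applied to $M'-\log|h|$ on $|w-v|\le\frac15$, yields
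\begin{equation}\label{eq:minmod}
\log|\Delta(w)|\ge M-O(\nu)+\sum_{i\le J}\log|w-w_i|\qquad(|w-v|\le\tfrac1{10}).
\end{equation}

Write $w(n)=\frac12\log(n/A)$, and let $I_j$ be the set of integers with $|w(n)-u|\le\frac1{100}$. The sets $I_j$ cover all large integers. Each element of $\cE'\cap I_j$ is within distance $1$ of some $Ae^{2w_i}$, so
\[
\#(\cE'\cap I_j)\le3J\ll\nu(j/100).
\]
Since $\log n\asymp j$ on $I_j$, Proposition \ref{prop:local} gives the convergence of $\sum_{n\in\cE}(\log n)^{-2}$ and both bounds for $E(N)$.

If $n\in I_j\setminus\cE'$, then $|w(n)-w_i|\gg1/n$ for all $i$. So \eqref{eq:minmod} gives
\[
|D(n)|\ge\exp(-C\nu\log n)\ge\exp(-(\log n)^2).
\]
Let $P(n)=\max\{P_+(n),P_-(n)\}$. Then $|P_+(n)-P_-(n)|=P(n)(1-e^{-|D(n)|})$. Hence for all large $n\notin\cE$, of either parity,
\[
\tfrac12P(n)e^{-(\log n)^2}\le|P_+(n)+(-1)^nP_-(n)|\le2P(n),
\]
and the upper bound holds for every large $n$. Since $\log P(n)\sim c\sqrt n$, part (i) of Theorem \ref{thm:asymp} now implies part (iii). Together with \eqref{eq:Psize} this proves \eqref{eq:main} and the upper bounds for all $n$.

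Finally, the points $w(n)$ with $n\in I_j$ have spacing $\asymp1/\#I_j$. So for each $i$,
\[
\sum_{n\in I_j\setminus\cE'}\log\frac1{|w(n)-w_i|}\ll\#I_j .
\]
By \eqref{eq:minmod}, the nonnegative quantity $M+C-\log|D(n)|$ therefore has mean $O(\nu)=o(u)$ over $I_j\setminus\cE'$. As $M\sim\frac12\Theta\log n$, Markov's inequality gives part (iv). \qed

\section{Oscillation and sign changes}\label{sec:osc}

\begin{lemma}\label{lem:landau}
Let $\vr$ be a zero with $\beta\ge\frac12$. As $\tau\to0^+$ one has $R_-(\tau)=\Omega_+(\tau^{-\beta})$. If $f_0=\mu$, then also $H(\tau)=\Omega_\pm(\tau^{-\beta})$.
\end{lemma}

\begin{proof}
By \eqref{eq:pert} we may take $f=f_0$. Let $R$ be $R_-$ or, when $f=\mu$, one of $\pm H$. Up to an entire function, $I(s)=\int_0^1R(\tau)\tau^{s-1}d\tau$ equals $\cM_-(s)-A/(s-1)$ or $\pm F(s)$, so it has a pole at $\vr$. It has no real singularity in $\sigma\ge\beta$, except when $f=\lambda$ and $\beta=\frac12$. In that case it has a simple pole at $\frac12$, whose residue is positive because $\zeta(\frac12)<0$.

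Suppose that $R(\tau)\le\eps\tau^{-\beta}$ for all small $\tau$. By Landau's theorem \cite[Lem.~15.1]{MV}, the integral of $(\eps\tau^{-\beta}-R(\tau))\tau^{s-1}$ over $(0,1)$ converges for $\sigma>\beta$. So as $\sigma\to\beta^+$,
\[
|I(\sigma+i\gamma)|\le\frac\eps{\sigma-\beta}-I(\sigma)+O(1)\le\frac\eps{\sigma-\beta}+O(1).
\]
For small $\eps$ this contradicts the pole at $\vr$.
\end{proof}

Take small $\tau$ with $R_-(\tau)\gg\tau^{-\beta}$, and let $n$ be an even integer nearest to $x_-$. By Theorem \ref{thm:asymp}(i) and \eqref{eq:logder}, $\log p(n)\ge\log P_-(x_-)-o(1)$. Now \eqref{eq:Plower} gives \eqref{eq:omega}. This completes the proof of Theorem \ref{thm:main}, and of the first assertion of Theorem \ref{thm:vanish}.

\begin{proof}[Proof of Theorem \ref{thm:signs}]
For large odd $n\notin\cE$, the sign of $p(n)$ is that of $D(n)$. If $n+2\notin\cE$ also, then $D$ has no zero in $[n,n+2]$. Hence $V(N)\le2E(N)+O(1)$.

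For the lower bound put $S=\frac12(\psi_++\psi_-)$, so that
\[
\sum_{n\text{ odd}}p(n)e^{-n\tau}=e^{S(\tau)}\sinh H(\tau).
\]
The function $S$ is bounded below on $(0,\infty)$. Since $|p(n)|\le p(n,1)\le e^{3\sqrt n}$, the terms with $n>N$ contribute $O(1)$ when $\tau\ge4/\sqrt N$. Let $U=\log(\sqrt N/4)$, and define
\[
\tilde G(u)=\arsinh\Big(e^{-S(\tau)}\sum_{n\le N,\ n\text{ odd}}p(n)e^{-n\tau}\Big),\qquad\tau=e^{-u},
\]
for $u\le U$, with $\tilde G(u)=0$ for $u>U$. Then $\tilde G(u)=G(u)+O(1)$ for $u\le U$. By Descartes' rule, $\tilde G$ has at most $V(N)$ sign changes. Convolution with a Gaussian does not increase the number of sign changes \cite[Chs.~1 and 5]{K}. So the convolution $G^*$ of $\tilde G$ with $(4\pi\eps U)^{-1/2}e^{-v^2/(4\eps U)}$ also has at most $V(N)$ sign changes.

Fix a small $\delta>0$ and a real number $0<\gamma^\circ<\gamma_\Theta$. Then fix $\eps$ small in terms of these. Let $u=yU$ with $\delta\le y\le1-\delta$. Since $G(v)\ll e^v$ for $v\ge U$, the condition $\eps<\delta^2/8$ ensures that
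\[
G^*(u)=\frac1{2\pi i}\int_{(2)}F(s)e^{su+\eps Us^2}\,ds+O(1).
\]
Choose $T>\sqrt{3/\eps}$ and $\sigma_2\in(\frac14,\frac13)$ so that the rectangle $\sigma_2\le\sigma\le2$, $|t|\le T$ has no pole of $F$ on its boundary. Then $G^*(u)$ is the sum of the residues in this rectangle, up to an error $O(e^{U(y/3+\eps)})$. A pole $\beta+i\gamma$ of order $r$ contributes
\[
(c'+o(1))\,U^{r-1}\big(y+2\eps(\beta+i\gamma)\big)^{r-1}e^{Ul(y)}e^{i\gamma(u+2\eps\beta U)},\qquad l(y)=\beta y+\eps(\beta^2-\gamma^2),
\]
where $c'\ne0$ depends only on the pole.

There is $\theta\in(0,\frac1{12})$, independent of $\eps$, such that every pole with $\beta>\frac14$ and $|\gamma|<\gamma^\circ$ has $\beta\le\Theta-2\theta$. This includes the pole at $\frac12$ for $f=\lambda$, since then $\Theta>\frac12$. On the other hand, some pole has $\beta\ge\Theta-\theta$. So for small $\eps$ the largest $l(y)$ exceeds $y/3+2\eps$, and it is attained only at poles with $|\gamma|\ge\gamma^\circ$.

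Distinct conjugate pairs give distinct affine functions $l$. We may therefore remove from $[\delta,1-\delta]$ finitely many open intervals, of total length at most $\delta$, so that on each remaining interval one pair dominates everything else by a factor exponential in $U$. On such an interval $G^*(u)$ is a positive multiple of $\cos(\gamma u+\vartheta(u))+o(1)$, where $\vartheta$ is continuous with total variation $O(1)$. Hence
\[
V(N)\ge(1-3\delta)\gamma^\circ U/\pi-O(1).
\]
Since $U\sim\frac12\log N$, the theorem follows on letting $\delta\to0$ and $\gamma^\circ\to\gamma_\Theta$.
\end{proof}

\section{An admissible function with infinitely many zeros}\label{sec:vanish}

Take $f_0=\mu$, and let $\cG$ be the class of $f$ with $N_f(x)\le\sqrt{x/\log(x+2)}$ for all $x\ge1$. The estimates of Sections \ref{sec:gen} and \ref{sec:princ} depend on $f$ only through \eqref{eq:pert}, so they hold uniformly on $\cG$. Put $a(x)=P_+(x)+P_-(x)$. There is an absolute constant $k_0$ such that, for $f\in\cG$ and $x,k\ge k_0$,
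\begin{equation}\label{eq:a}
1\le a(x)\le e^{2\sqrt x},\qquad\frac1{3\sqrt x}\le\frac{a'(x)}{a(x)}\le\frac1{\sqrt x},\qquad|p(k)|\le2a(k),
\end{equation}
and $|p(k)-a(k)|\le a(k)/k$ for even $k$. Using $|p(k)|\le p(k,1)$ for $k<k_0$, we deduce with an absolute constant that
\begin{equation}\label{eq:decay}
p(k-j)\ll a(k)e^{-j/(3\sqrt n)}\qquad(k_0\le k\le n,\ 0\le j\le k).
\end{equation}

\begin{lemma}\label{lem:greedy}
There is an absolute constant $C_0\in\mathbb N$ with the following property. Let $g\in\cG$ differ from $\mu$ at finitely many places, let $J$ be a finite set of odd positive integers, and let $L>\max J$. Then there are an odd $n>2L$ and a function $h$, equal to $g$ outside $(L,n)$, such that
\[
|p(n,h)|\le C_0\qquad\text{and}\qquad h(n-k)=0\quad(k\in J).
\]
Moreover $h\in\cG$, and this remains true however $h$ is altered on $n-J$.
\end{lemma}

\begin{proof}
The functions $a$ and $D$ are those belonging to $g$. By Lemma \ref{lem:landau} and \eqref{eq:sandwich}, $D$ has arbitrarily large real zeros. Choose a large odd $n$ within distance $1$ of one of them. By \eqref{eq:logder}, $D(n)\ll n^{-1/2}$, and so $p(n,g)\ll n^{-1/2}a(n)$. Put $m_0=\frac14\sqrt n\log n$, so that $a(n-m_0)\gg n^{-1/4}a(n)$ by \eqref{eq:a}.

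Start with $h=g$, except that $h=0$ on $n-J$. Throughout, $r$ denotes the current value of $p(n,h)$. The first alteration changes $p(n)$ by at most $\sum_{k\in J}|p(k,g)|$, so initially $|r|\le a(n-m_0)$.

Let $k_1\ge k_0$ be a large absolute constant. Run in increasing order through the integers $m\equiv9\pmod{18}$ in $[m_0,n-k_1]$, and write $k=n-m$. Each such $m$ is odd and has $h(m)=\mu(m)=0$, and $k$ is even. If $|r|\ge a(k)$, reset $h(m)$ to $-\sgn r$. Otherwise do nothing. We prove by induction that
\begin{enumerate}
\item[(a)] on arrival at $m$ one has $|r|\le a(k+18)$;
\item[(b)] after a reset at $m$ one has $|r|\le k^{-1/13}a(k)$.
\end{enumerate}
Statement (a) holds at the first step. It passes to the next step by (b), or by the rule if there is no reset.

To prove (b), consider two consecutive resets up to and including the present one, at $k'>k''$. By (b) for the earlier of them, $a(k'')\le(k')^{-1/13}a(k')$. So \eqref{eq:a} gives
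\begin{equation}\label{eq:gap}
\sqrt{k'}-\sqrt{k''}\ge\tfrac1{26}\log k' .
\end{equation}
In particular the reset positions $m_i\le n/2$ are $\gg\sqrt n\log n$ apart, and
\[
\sum_ie^{-m_i/(3\sqrt n)}\ll e^{-m_0/(3\sqrt n)}+ne^{-\sqrt n/6}\ll n^{-1/12}.
\]
In degrees at most $n-m_0$, the series $\Phi(z,h)$ agrees with $\Phi(z,g)\prod_i(1-h(m_i)z^{m_i})^{-1}$. Hence \eqref{eq:decay} shows that the updated $h$ satisfies
\[
p(k,h)=p(k,g)+O(n^{-1/12}a(k))=a(k)\big(1+O(k^{-1/12})\big).
\]
The old generating function is the new one multiplied by $1-h(m)z^m$. So the reset changes $r$ by exactly $h(m)p(k,h)$. Before the reset we had $a(k)\le|r|\le a(k+18)\le e^{18/\sqrt k}a(k)$. After it, therefore, $r\ll k^{-1/12}a(k)$ with an absolute constant. This gives (b) if $k_1$ is large enough.

At the end $|r|\le a(k_1+18)$, which is bounded absolutely by \eqref{eq:a}.

By \eqref{eq:gap}, the number of resets up to $x$ is $\ll x/(\sqrt n\log n)$ for $m_0\le x\le n/2$, and their total number is $\ll\sqrt n/\log n$. So whatever the values on $n-J$,
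\[
N_h(x)\le O_{g,J}(1)+O(\sqrt x/\log n)\qquad(m_0\le x\le n).
\]
Since $h=g$ outside $[m_0,n)$, this gives $h\in\cG$ when $n$ is large.
\end{proof}

\begin{proof}[Proof of the second assertion of Theorem \ref{thm:vanish}]
We first construct a finite alteration $g\in\cG$ of $\mu$, disjoint finite sets $J_1,\dots,J_{C_0}$ of odd integers, and signs $\epsilon_k$, such that
\begin{equation}\label{eq:ones}
\sum_{k\in J_i}\epsilon_kp(k,g)=1\qquad(1\le i\le C_0).
\end{equation}
Start with $g=\mu$. At step $i$ take a large even $K$ exceeding all elements of the earlier sets. The odd $k\in(K,2K]$ have $2^{K/2}$ subsets, and the corresponding sums of $p(k,g)$ are integers of size $e^{O(\sqrt K)}$. Two of these sums agree. Hence $\sum_{k\in J_i}\epsilon_kp(k,g)=0$ for some nonempty $J_i$ and some signs.

Let $k^*=\max J_i$, and change $g(k^*)$ by $\pm1$ within $\{0,\pm1\}$. This changes $p(k^*,g)$ by the same amount and leaves $p(k,g)$ unchanged for $k<k^*$. After reversing the signs if necessary we obtain \eqref{eq:ones} for $i$, without disturbing the earlier relations. Only $C_0$ values are changed in all, so $g\in\cG$ if the first $K$ is large.

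Apply Lemma \ref{lem:greedy} with $J=\bigcup_iJ_i$, and let $r=p(n,h)$. The relations \eqref{eq:ones} also hold for $h$. Now set $h(n-k)=-\epsilon_k\sgn r$ for $k\in J_1\cup\dots\cup J_{|r|}$. A partition of $n$ has at most one part exceeding $n/2$. So this changes $p(n,h)$ by $\sum_kh(n-k)p(k,h)=-r$, and now $p(n,h)=0$.

The new function lies in $\cG$, is a finite alteration of $\mu$, and still satisfies \eqref{eq:ones}. We may therefore repeat the last step indefinitely, each time with $L$ larger than the previous $n$. The pointwise limit $f$ lies in $\cG$, so it is admissible, and $p(n,f)=0$ at every $n$ chosen.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BRZ} D. Basak, N. Robles and A. Zaharescu, \emph{Exponential sums over M\"obius convolutions with applications to partitions}, Canad. J. Math., published online 2025; arXiv:2312.17435.

\bibitem{BC} P. T. Bateman and S. Chowla, \emph{Some special trigonometrical series related to the distribution of prime numbers}, J. London Math. Soc. \textbf{38} (1963), 372--374.

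\bibitem{D1} T. Daniels, \emph{Bounds on the M\"obius-signed partition numbers}, arXiv:2310.10609.

\bibitem{D2} T. Daniels, \emph{Biasymptotics of the M\"obius- and Liouville-signed partition numbers}, arXiv:2310.10617.

\bibitem{Da} H. Davenport, \emph{On some infinite series involving arithmetical functions (II)}, Quart. J. Math. Oxford \textbf{8} (1937), 313--320.

\bibitem{KP} J. Kaczorowski and J. Pintz, \emph{Oscillatory properties of arithmetical functions. I}, Acta Math. Hungar. \textbf{48} (1986), 173--185.

\bibitem{K} S. Karlin, \emph{Total Positivity}, Vol. I, Stanford University Press, 1968.

\bibitem{MV} H. L. Montgomery and R. C. Vaughan, \emph{Multiplicative Number Theory I. Classical Theory}, Cambridge University Press, 2007.

\bibitem{OA} OpenAI, \emph{The quasi-Riemann hypothesis: a zero-free half-plane $\Re s>7/8$}, preprint, 2026, github.com/openai/math.

\bibitem{P1} J. Pintz, \emph{Oscillatory properties of $M(x)=\sum_{n\le x}\mu(n)$, I}, Acta Arith. \textbf{42} (1982/83), 49--55.

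\bibitem{P2} J. Pintz, \emph{Oscillation of partial sums of the M\"obius function and zeros of Riemann's zeta function}, arXiv:2608.24878.

\bibitem{R} T. Ransford, \emph{Potential Theory in the Complex Plane}, Cambridge University Press, 1995.

\bibitem{T} E. C. Titchmarsh, \emph{The Theory of the Riemann Zeta-Function}, 2nd ed., revised by D. R. Heath-Brown, Oxford University Press, 1986.

\end{thebibliography}
\end{document}
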